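# A short proof of the epsilon dichotomy for cuspidal representations of $\mathrm{GL}_r(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=\mathrm{GL}_r(D)$ be an inner form of $\mathrm{GL}_{2n}$ over a non-Archimedean local field of odd residue characteristic, and let $H$ be the centralizer of a quadratic extension. Sécherre proved the Prasad–Takloo-Bighash criterion for a cuspidal representation of $G$ to be $H$-distinguished, assuming that distinguished cuspidal representations have symplectic parameters. That assumption is known in characteristic zero. We give a short local proof of his theorem, valid in any characteristic. The root number condition comes from Poisson summation. The involution needed for the converse is found in the normalizer of a tame torus.

*Mathematics Subject Classification:* 22E50.
*Keywords:* cuspidal representation, linear period, root number, simple type.

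## 1. Introduction

**1.1.** Let $F$ be a non-Archimedean local field of residue characteristic $p$. Let $D$ be a central division $F$-algebra of reduced degree $d$, and let $A=\mathrm M_r(D)$, where $rd=2n$. Fix a quadratic extension $K$ of $F$ inside $A$, and write $H$ for its centralizer in $G=A^\times$. A smooth complex representation $\pi$ of $G$ is *distinguished* if $\mathrm{Hom}_H(\pi,\mathbb C)\neq0$. For a Langlands parameter $\phi$, let $\mathsf e_K(\phi)$ be the value at $1/2$ of the epsilon factor of its restriction to the Weil–Deligne group of $K$.

For cuspidal representations and the trivial character of $H$, the conjecture of Prasad and Takloo-Bighash [PTB] reads as follows.

**Conjecture 1.1.** *An irreducible cuspidal representation of $G$ with parameter $\phi$ is distinguished if and only if*

*(a) $\phi$ is symplectic, and*

*(b) $\mathsf e_K(\phi)=(-1)^r$.*

**1.2.** The case $n=1$ goes back to Tunnell and Saito. Chommaux and Matringe [CM] treated depth zero representations of the split group for odd $p$. In characteristic zero, Xue [X] used a relative trace formula to prove that (a) and (b) are necessary, and that they are sufficient when $d\le2$. Sécherre [S3] treated every inner form for odd $p$, by a detailed study of self-dual simple characters.

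More recently, Matringe [M] proved sufficiency in characteristic zero for all $p$. His argument combines the intertwining periods of [MOY], a globalization, and Xue's result. It covers $p=2$, which we do not.

**1.3.** We give a new proof of the main theorem of [S3] and of its corollary.

**Theorem 1.2** (Sécherre). *Let $p\ne2$. Assume that every distinguished cuspidal representation of $G$ has a symplectic parameter. Then Conjecture 1.1 holds for $G$.*

**Corollary 1.3.** *If $p\neq2$ and $F$ has characteristic zero, then Conjecture 1.1 holds.*

**1.4.** We keep the counting strategy of [S3]. In a suitable finite set of self-dual representations, exactly half are symplectic and at least half are distinguished. The first count adapts an argument of Blondel, Henniart and Stevens [BHS, Lemma 7.2]. Three arguments replace the rest of [S3].

1. The necessity of (b) follows from the Godement–Jacquet functional equation by Poisson summation (Proposition 6.1). No types are involved. Kurinczuk, Matringe and Sécherre [KMS, §3] use Poisson summation in this way over finite fields, and a similar idea occurs for Galois periods in [Ha]. The underlying relation between the root number and the normalizer of $H$ is proved globally, in characteristic zero, in [ALMSY].

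2. Instead of fixing an involution and looking for a type adapted to it, we fix the type and look for the involution. The Schur–Zassenhaus theorem reduces this to one norm equation (Proposition 4.3).

3. We count whole inertial classes, so that only the compact part of a type matters. The one sign that needs controlling is computed in Lemma 5.1.

**1.5.** From type theory we use the classification of cuspidal representations and the invariance of the parametric degree. We also use two results on finite general linear groups and standard properties of local constants. All of these are stated below, and no result of [S3] is used.

The proof needs no self-dual strata, no transfer of simple characters, no endo-classes, no classification of orders stable under an involution, and no globalization. Depth zero is treated together with positive depth, apart from one root number calculation and the characters of $D^\times$.

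## 2. Notation

**2.1.** From now on $p$ is odd, and cuspidal representations are irreducible. Fix a uniformizer $\varpi$ of $F$ and a character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathcal O_F$. Write $K=F[\delta]$ with $\delta^2=\alpha\in F^\times$.

For a quadratic extension $L/L_0$, let $\omega_{L/L_0}$ be the corresponding character of $L_0^\times$. Put $\omega=\omega_{K/F}$. For any finite extension $L_0/F$, the Hilbert symbol satisfies
$$\omega(\mathrm N_{L_0/F}\,z)=(\alpha,z)_{L_0},\qquad z\in L_0^\times. \tag{2.1}$$

Fixed points of an automorphism $\tau$ are denoted by a superscript $\tau$. We use the following fact on coprime actions freely: if a finite group of order prime to $p$ acts on a profinite group and stabilizes an open normal pro-$p$ subgroup, then every fixed coset contains a fixed element.

**2.2.** Let $S_s$ be the irreducible $s$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. The Langlands and Jacquet–Langlands correspondences [DKV, Ba] identify the cuspidal representations of $G$ with the $2n$-dimensional parameters
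$$\phi=\phi_0\otimes S_s,\qquad \gcd(r,s)=1, \tag{2.2}$$
where $\phi_0$ is an irreducible representation of the Weil group $\mathcal W_F$. This bijection respects contragredients, twists, depths and local factors [ABPS, §2]. We have $\dim\phi_0=1$ exactly when $r=1$ and the representation is a character of $D^\times$.

**2.3.** Put $\varepsilon(\phi)=\varepsilon(1/2,\phi,\psi)$; see [T] for its basic properties. For a self-dual parameter $\phi$ of even dimension $2a$, set
$$\mathsf w(\phi)=\omega(-1)^a\,\varepsilon(\phi\omega)/\varepsilon(\phi).$$
This is a sign, since $\varepsilon(\phi)^2=\det\phi(-1)=\varepsilon(\phi\omega)^2$. Inductivity gives $\mathsf e_K(\phi)=\omega(-1)^a\varepsilon(\phi)\varepsilon(\phi\omega)$. Hence
$$\mathsf e_K(\phi)=\mathsf w(\phi)\quad\text{if $\phi$ is symplectic.} \tag{2.3}$$

## 3. Preliminaries on simple types

**3.1.** The following facts come from [BK, S1, SS1, SS2]; see also [BH, §2] and [Do, §2].

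A cuspidal representation $\pi$ of $G$ contains a maximal simple character $\theta$, attached to a stratum $[\mathfrak a,\beta]$. Here $\mathfrak a$ is a hereditary order with radical $\mathfrak P$, and $E=F[\beta]$ is a field whose multiplicative group normalizes $\mathfrak a$. If $B$ is the centralizer of $E$ in $A$, then $\mathfrak b=\mathfrak a\cap B$ is a maximal order of $B$, with radical $\mathfrak P\cap B$. Write $\mathfrak b/(\mathfrak P\cap B)=\mathrm M_m(\boldsymbol l)$, where $\boldsymbol l$ is an extension of the residue field $\boldsymbol k_E$.

There are compact open groups $H^1\subset J^1\subset J^0=\mathfrak b^\times J^1$, with $J^1=J^0\cap(1+\mathfrak P)$, and $\theta$ is a character of $H^1$. Put $\mathcal G=J^0/J^1=\mathrm{GL}_m(\boldsymbol l)$.

**(T1)** The normalizer $\mathbf J$ of $\theta$ is generated by $J^1$ and the normalizer of $\mathfrak b$ in $B^\times$. Thus $\mathbf J/J^0$ is infinite cyclic, and $E^\times$ is central modulo $J^1$. The group $\mathbf J$ acts on $\boldsymbol l$ by $\boldsymbol k_E$-automorphisms, with kernel $E^\times J^0$.

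**(T2)** The character $\theta$ determines $\mathfrak a$, $J^0$ and $J^1$ [Do, Proposition 2.6]. Its inverse is a simple character for $[\mathfrak a,-\beta]$, with the same groups.

**(T3)** The depth of $\pi$ depends only on $\theta$. In depth zero, $E=F$ and $\theta$ is the trivial character of $H^1=J^1$. In positive depth, $\beta\mathfrak a=\mathfrak P^{-j}$ for some $j\geq1$, and $\theta(1+a)=\psi(\mathrm{Trd}(\beta a))$ for $a\in\mathfrak P^j$.

**(T4)** The pairing $\theta([a,a'])$ on the $\mathbb F_p$-space $V=J^1/H^1$ is nondegenerate. So there is a unique irreducible representation $\eta$ of $J^1$ above $\theta$. Its character is $|V|^{1/2}\theta$ on $H^1$ and zero elsewhere. It extends to $J^0$.

Characters of $\mathcal G$ have order prime to $p$, and $\dim\eta$ is a power of $p$. Hence exactly one extension $\kappa$ of $\eta$ to $J^0$ has determinant of $p$-power order. By uniqueness, $\mathbf J$ normalizes $\kappa$, and
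$$\theta^x=\theta^{-1}\ \Longrightarrow\ \kappa^x\simeq\kappa^\vee\qquad(x\in G). \tag{3.1}$$

**(T5)** The representation $\pi$ contains $\lambda=\kappa\otimes\rho$ for some cuspidal representation $\rho$ of $\mathcal G$. The pair $(\theta,\lambda)$ is unique up to $G$-conjugacy. Conversely, let $\rho$ be any cuspidal representation of $\mathcal G$, and let $J$ be the stabilizer of $\lambda=\kappa\otimes\rho$ in $\mathbf J$. Compact induction is then a bijection from the classes of extensions of $\lambda$ to $J$ onto an inertial class of cuspidal representations of $G$, that is, an orbit under unramified twisting.

**3.2.** Choose a maximal subfield $P$ of $B$, unramified over $E$, with $\mathcal O_P\subset\mathfrak b$. Then $[P:F]=2n$ and $P^\times\subset E^\times J^0$. The residue field $\boldsymbol k$ of $P$ is a maximal subfield of $\mathrm M_m(\boldsymbol l)$, of degree $m$ over $\boldsymbol l$.

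By Green [Gr], $\rho$ corresponds to the $\mathrm{Gal}(\boldsymbol k/\boldsymbol l)$-orbit of a character $\xi$ of $\boldsymbol k^\times$ having $m$ distinct conjugates. This correspondence is compatible with contragredients and with ring automorphisms of $\mathrm M_m(\boldsymbol l)$ stabilizing $\boldsymbol k$.

The invariance of the parametric degree [BH, §§2.7–2.8] says the following.

**(T6)** The stabilizer of $\xi$ in $\mathrm{Gal}(\boldsymbol k/\boldsymbol k_E)$ has order $s$, where $s$ is as in (2.2).

**3.3.** Let $L$ be the maximal tamely ramified subextension of $P/F$. Then $P/L$ is totally ramified of $p$-power degree. In depth zero, $L=P$ is unramified over $F$.

Let $C\subset L^\times$ be the group of elements whose order modulo $\varpi^{\mathbb Z}$ is finite and prime to $p$. It generates $L$ over $F$, and $L^\times=C\times(1+\mathfrak p_L)$. In particular $C\cap(1+\mathfrak P)=1$. The group $\boldsymbol\mu$ of roots of unity in $C$ maps isomorphically onto $\boldsymbol k^\times$.

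## 4. Inner involutions

**4.1.** The sign $(-1)^r$ enters through the following lemma.

**Lemma 4.1.** *Let $F\subset L_0\subset L_0[y]$ be subfields of $A$, with $y\notin L_0$ and $y^2\in L_0$. Assume that $t=n/[L_0:F]$ is odd.*

1. *We have $\omega((-1)^n\mathrm{Nrd}\,y)=(\alpha,y^2)_{L_0}$.*
2. *If $x\in G$ centralizes $L_0$, anticommutes with $y$, and has $x^2\in L_0$, then $(x^2,y^2)_{L_0}=(-1)^r$.*

*Proof.* We have $\mathrm{Nrd}\,y=\mathrm N_{L_0/F}(-y^2)^t$, so (1) follows from (2.1).

In (2), $x$ and $y$ generate a quaternion algebra $Q$ over $L_0$. The centralizer of $L_0$ in $A$ has Hasse invariant $[L_0:F]\,\mathrm{inv}A$. It is the tensor product of $Q$ with an algebra of reduced degree $t$. Multiplying invariants by the odd integer $t$ gives $\mathrm{inv}\,Q=n\cdot\mathrm{inv}A$. This vanishes exactly when $d$ divides $n$, that is, when $r$ is even. ∎

**Corollary 4.2.** *There is a $u\in G$ anticommuting with $\delta$ such that $\omega((-1)^n\mathrm{Nrd}\,u)=(-1)^r$.*

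*Proof.* By the Skolem–Noether theorem we may choose the embedding of $K$. If $r$ is even, embed $K$ in the first factor of $A=\mathrm M_2(F)\otimes\mathrm M_{r/2}(D)$, with $\delta$ antidiagonal. Then $u=\mathrm{diag}(1,-1)\otimes1$ has reduced norm $(-1)^n$.

If $r$ is odd, then $d$ is even. Embed $K$ in $D$ and choose $u\in D^\times$ anticommuting with $\delta$. These two elements generate a quaternion algebra over $F[u^2]$. A maximal subfield $L_0$ of its centralizer in $D$ has degree $d/2=n/r$ over $F$. Apply Lemma 4.1 with $x=\delta$ and $y=u$. ∎

**4.2.** Keep the notation of Section 3. Call $x\in G$ *adapted* to $\pi$ if:

- $\theta^x=\theta^{-1}$;
- $x$ normalizes $C$ and induces on $L$ an automorphism $\sigma$ of order $2$, with $\xi\circ\sigma=\xi^{-1}$;
- $x^2$ lies in $L_0=L^\sigma$.

**Proposition 4.3.** *Let $\pi$ be a self-dual cuspidal representation with $s$ odd.*

1. *There is an adapted element $x$. Let $\sigma$ and $L_0$ be attached to it.*
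2. *In positive depth, there is a $b\in C$ with $\sigma(b)=-b$ and $\beta^{[P:L]}\in b(1+\mathfrak P)$.*
3. *If $\omega_{L/L_0}(\alpha)=(-1)^r$, there is an adapted element whose square is $\alpha$.*

*Proof.* By (T5), there is an $x$ with $\theta^x=\theta^{-1}$ and $\lambda^x\simeq\lambda^\vee$. By (3.1), $\rho^x\simeq\rho^\vee$. We modify $x$ in three steps.

*Step 1.* By (T2), $x$ normalizes $\mathfrak a$, $J^0$, $J^1$ and $\mathbf J$. It therefore acts by a ring automorphism on $\mathrm M_m(\boldsymbol l)$, which is the subring of $\mathfrak a/\mathfrak P$ generated by the image of $J^0$. By the Skolem–Noether theorem and Green's parametrization, we may multiply $x$ by an element of $J^0$ so that it normalizes $\boldsymbol k$ and takes $\xi$ to $\xi^{-1}$.

*Step 2.* An element of $\mathbf J$ acting trivially on $\boldsymbol k$ lies in $E^\times J^0$ by (T1). So the centralizer of $\boldsymbol k^\times$ in $\mathbf J/J^1$ is $P^\times J^1/J^1$, and $x$ normalizes $P^\times J^1$.

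The prime-to-$p$ part of the finite abelian group $P^\times J^1/\varpi^{\mathbb Z}J^1$ is the image of $C$. Hence $x$ normalizes $CJ^1$. By the Schur–Zassenhaus theorem, the complements of $J^1$ in $CJ^1/\varpi^{\mathbb Z}$ are conjugate under $J^1$. After multiplying $x$ by an element of $J^1$, we may assume that it normalizes $C$.

*Step 3.* Since $x^2\in\mathbf J$, the closure of $\langle x\rangle$ in $G/\varpi^{\mathbb Z}$ is procyclic and has an open pro-$p$ subgroup. Replace $x$ by a lift of its $2$-primary component. This multiplies $x$ by a limit of its even powers, up to the centre, so the properties already obtained persist. Now $x$ has $2$-power order modulo $\varpi^{\mathbb Z}$.

The element $x^2$ acts on $\boldsymbol k$ by a $\boldsymbol k_E$-automorphism of $2$-power order that fixes $\xi$. As $s$ is odd, this automorphism is trivial by (T6). So $x^2\in P^\times J^1$, and in view of its order $x^2=ch$ with $c\in C$ and $h\in J^1$. The element $h$ normalizes $C$, and it centralizes $C$ because $C\cap J^1=1$. Thus $h=c^{-1}x^2$ has finite order prime to $p$, and $h=1$. Therefore $x^2\in C$, and the automorphism $\sigma$ of $L$ induced by $x$ satisfies $\sigma^2=1$.

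We check that $\sigma\neq1$. In depth zero, $\sigma=1$ would give $\xi^2=1$. The stabilizer in (T6) would then have even order $2n$, a contradiction. In positive depth, (T3) and $\theta^x=\theta^{-1}$ give
$$x\beta x^{-1}\in-\beta+\mathfrak P^{1-j}=-\beta(1+\mathfrak P).$$
Write $\beta^{[P:L]}\in b(1+\mathfrak p_P)$ with $b\in C$. As $[P:L]$ is odd, $-\sigma(b)/b$ lies in $C\cap(1+\mathfrak P)=1$. This proves (1) and (2).

Finally, $n/[L_0:F]=[P:L]$ is odd, so Lemma 4.1(2) gives $\omega_{L/L_0}(x^2)=(-1)^r$. Under the assumption of (3), we get $\alpha=\mathrm N_{L/L_0}(y)\,x^2=(yx)^2$ for some $y\in L^\times$. The element $yx$ is adapted. ∎

## 5. Self-dual types and distinction

In this section, $\pi$ is a cuspidal representation having an adapted element $x$ with $x^2=\alpha$. Put $\tau=\mathrm{Ad}(x)$. Since $x$ is conjugate to $\delta$, we may assume that $H=G^\tau$. We have $\kappa^\tau\simeq\kappa^\vee$ and $\rho^\tau\simeq\rho^\vee$.

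**5.1.** The first assertion of the next lemma is well known; compare [S2, Proposition 6.12].

**Lemma 5.1.** *The vectors of $\kappa$ fixed by $(J^1)^\tau$ form a line. The group $\mathcal G^\tau=(J^0)^\tau/(J^1)^\tau$ acts on this line by a character $\chi$ such that $\chi^2=1$ and*
$$\chi(z\tau(z))=1\qquad\text{for all } z\in\boldsymbol k^\times.$$

*Proof.* The involution $\tau$ inverts the pairing on $V$. Both of its eigenspaces are therefore isotropic, so $|V^\tau|=|V|^{1/2}$. Also, $\theta$ is trivial on the pro-$p$ group $(H^1)^\tau$, where it equals its inverse. By (T4), the operator $e$ of averaging over $(J^1)^\tau$ has trace $|V|^{1/2}/|V^\tau|=1$. Let $v$ span its image.

By (3.1), there is a nondegenerate bilinear form on $\kappa$, unique up to a scalar, such that
$$\langle\kappa(g)v_1,\kappa(\tau g)v_2\rangle=\langle v_1,v_2\rangle,\qquad g\in J^0. \tag{5.1}$$
The projector $e$ is self-adjoint, so $\langle v,v\rangle\ne0$. This gives $\chi^2=1$. The transposed form also satisfies (5.1) and has the same value at $(v,v)$, so the form is symmetric.

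Let $z\in\boldsymbol\mu$. Taking $g=\tau(z)$ in (5.1), we get
$$\langle\kappa(z)v,v\rangle=\chi(\tau(z)z)\,\langle v,\kappa(z)v\rangle.$$
It remains to show that $\langle\kappa(z)v,v\rangle\ne0$, or equivalently that $e\kappa(z)v\ne0$.

Put $\tau'=\mathrm{Ad}(zxz^{-1})$, and let $e'$ be the average over $(J^1)^{\tau'}$. The image of $e'$ is spanned by $\kappa(z)v$, so it suffices to prove that $\mathrm{tr}(ee')\neq0$. This trace is the average of $\mathrm{tr}\,\eta(aa')$ over $a\in(J^1)^\tau$ and $a'\in(J^1)^{\tau'}$. Only pairs with $aa'\in H^1$ contribute.

For such a pair, the coset $aH^1$ is fixed by both $\tau$ and $\tau'$. These generate a subgroup of $\mathrm{Ad}(\boldsymbol\mu)\langle\tau\rangle$, which has order prime to $p$. So the coset contains an element $c$ fixed by both, and
$$\theta(aa')=\theta(ac^{-1})\,\theta(ca')=1.$$
Every nonzero term therefore equals $\dim\eta$, and $\mathrm{tr}(ee')>0$. ∎

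**5.2.** We use two results on a cuspidal representation $\rho$ of $\mathrm{GL}_m(\boldsymbol l)$.

- If $\boldsymbol l/\boldsymbol l_0$ is quadratic and $\rho^\vee$ is the Galois conjugate of $\rho$, then $\rho$ has a nonzero $\mathrm{GL}_m(\boldsymbol l_0)$-fixed vector [Go, Theorem 3.6].
- If $m$ is even, $\rho$ is self-dual, and $\boldsymbol l'$ is a quadratic étale $\boldsymbol l$-algebra, then $\rho$ has a nonzero $\mathrm{GL}_{m/2}(\boldsymbol l')$-fixed vector [P, Theorems 4.1 and 4.2].

**Lemma 5.2.** *If $L/L_0$ is unramified, then $\lambda$ has a nonzero $(J^0)^\tau$-fixed vector.*

*Proof.* We need a $\mathcal G^\tau$-fixed vector in $\chi\otimes\rho$. The field $\boldsymbol k$ is quadratic over $\boldsymbol k_0=\boldsymbol k^\tau$, and $\chi$ is trivial on $\boldsymbol k_0^\times$ by Lemma 5.1.

Suppose that $\tau$ is nontrivial on $\boldsymbol l$, with fixed field $\boldsymbol l_0$. Then $\mathrm M_m(\boldsymbol l)^\tau\simeq\mathrm M_m(\boldsymbol l_0)$, and $\boldsymbol k_0$ is a maximal subfield of this algebra. The determinant maps $\boldsymbol k_0^\times$ onto $\boldsymbol l_0^\times$, so $\chi=1$. The first result above applies.

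Suppose that $\tau$ is trivial on $\boldsymbol l$. Then it acts as $\mathrm{Ad}(t)$, where $t\in\mathcal G$ and $t^2\in\boldsymbol l^\times$. In particular $\rho$ is self-dual. Put $\boldsymbol l'=\boldsymbol l[t]$. The element $t$ is a nonscalar endomorphism of the two-dimensional $\boldsymbol k_0$-space $\boldsymbol l^m$, which is therefore free of rank one over $\boldsymbol k_0\otimes_{\boldsymbol l}\boldsymbol l'$. Hence $\mathcal G^\tau=\mathrm{GL}_{m/2}(\boldsymbol l')$, and $\det_{\boldsymbol l'}$ maps $\boldsymbol k_0^\times$ onto $\boldsymbol l^\times$.

Thus $\chi$ comes from a character of $\boldsymbol l'^\times/\boldsymbol l^\times$ of order at most $2$. Such a character equals $\chi_1\circ\mathrm N_{\boldsymbol l'/\boldsymbol l}$ with $\chi_1^2=1$. So $\chi$ is the restriction of $\chi_1\circ\det$, and the second result applies to $\rho\otimes(\chi_1\circ\det)$. ∎

**5.3.** We now construct distinguished representations.

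**Proposition 5.3.**

1. *If $L/L_0$ is unramified, the inertial class of $\pi$ contains a distinguished representation.*
2. *If $L/L_0$ is ramified, then $\pi$ has positive depth, $m=1$ and $\rho^2=1$. The inertial classes attached to the two types $\kappa\otimes\rho'$ with $\rho'^2=1$ together contain at least two distinguished representations.*

*Proof.* Let $\lambda'=\kappa\otimes\rho'$ be a type as in (T5), with stabilizer $J$. Assume that it has a nonzero $(J^0)^\tau$-fixed vector. The cyclic group $(J\cap H)/(J^0)^\tau$ embeds in $J/J^0$. Given an extension of $\lambda'$ to $J$, this cyclic group has an eigenvector among the $(J^0)^\tau$-fixed vectors. Twisting by characters of $J/J^0$, we obtain at least
$$[J:(J\cap H)J^0] \tag{5.2}$$
extensions having a nonzero $(J\cap H)$-fixed vector, and hence a nonzero $(J\cap H)$-invariant linear form. By Mackey's formula and (T5), they induce pairwise inequivalent distinguished cuspidal representations.

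Assertion (1) now follows from Lemma 5.2.

In (2), the depth is positive because $L/F$ is ramified. The involution $\tau$ is trivial on $\boldsymbol k$, so $\xi^2=1$. This forces $m=1$ and $\rho=\xi$. Then $\mathcal G^\tau=\mathcal G$, and the type $\lambda'=\kappa\otimes\chi$ has a nonzero $(J^0)^\tau$-fixed vector. Its stabilizer is $\mathbf J$, because $\chi^2=1$. If the index (5.2) were $1$, then $\tau$ would act trivially on $\mathbf J/J^1$. But it acts nontrivially on $C$, which embeds in that quotient. So the index is at least $2$. ∎

## 6. Computation of the epsilon factor

In this section, $\pi$ is a self-dual cuspidal representation with parameter $\phi=\phi_0\otimes S_s$, and $\dim\phi_0>1$.

**6.1.** Put $|g|=|\mathrm{Nrd}\,g|_F$. Let $\widehat\Phi$ denote the Fourier transform on $A$ for the pairing $\psi(\mathrm{Trd}(ab))$ and the self-dual measure.

The $L$-factor of $\pi$ is $1$. For $\Phi\in C_c^\infty(G)$ and $v\in\pi$, the functional equation [GJ, Theorem 3.3] therefore gives
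$$\int_G\widehat\Phi(g)\,\pi(g^{-1})v\,|g|^n\,dg=\pm\,\varepsilon(\phi)\int_G\Phi(g)\,\pi(g)v\,|g|^n\,dg, \tag{6.1}$$
with a sign depending only on $A$. The left side means the sum of the integrals over the level sets of $|g|$. Each of these is an integral over a compact set, and only finitely many are nonzero. The same identity holds for the twist $\pi\omega$.

**6.2.** We first prove the necessity of the root number condition.

**Proposition 6.1.** *If $\pi$ is distinguished, then $\mathsf w(\phi)=(-1)^r$.*

*Proof.* By Frobenius reciprocity, $\pi\simeq\pi^\vee$ is a quotient of $C_c^\infty(G/H)$. Cuspidal representations of $G/F^\times$ are projective, so we may regard $\pi$ as a subspace of $C_c^\infty(G/H)$.

Choose $f\in\pi$ with $f(1)=1$, and a compact open pro-$p$ subgroup $U$ fixing $f$. Let $\Phi$ be the characteristic function of $U$. Take $v=f$ in (6.1), for both $\pi$ and $\pi\omega$, and evaluate at $1$. For $i=0,1$, this gives
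$$\pm\,\varepsilon(\phi\omega^i)\,\mathrm{vol}(U)=\int_G\widehat\Phi(g)f(g)\,\omega(\mathrm{Nrd}\,g)^i\,|g|^n\,dg. \tag{6.2}$$

Let $A_K$ be the centralizer of $K$ in $A$. The measure $|h|^n\,dh$ on $H=A_K^\times$ is an additive Haar measure $da$ on $A_K$. So the right side of (6.2) equals
$$\int_{G/H}f(g)\,\omega(\mathrm{Nrd}\,g)^i\,|g|^n\Big(\int_{A_K}\widehat\Phi(ga)\,da\Big)dg.$$
The integral converges absolutely because $f$ has compact support in $G/H$.

Let $u$ be as in Corollary 4.2. The orthogonal complement of $A_K$ for the trace pairing is the $(-1)$-eigenspace $uA_K$ of $\mathrm{Ad}(\delta)$. By Poisson summation, the inner integral is a multiple of the integral of $\Phi$ over $(gA_K)^\perp=uA_Kg^{-1}$. It therefore vanishes unless $g\in UuH$.

The character $\omega\circ\mathrm{Nrd}$ is trivial on $U$ and on $H$, so it is constant on $UuH$. Hence $\varepsilon(\phi\omega)=\omega(\mathrm{Nrd}\,u)\,\varepsilon(\phi)$, and Corollary 4.2 completes the proof. ∎

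**6.3.** We next describe $\phi_0$ by Clifford theory. Let $\gamma$ be an irreducible constituent of its restriction to the wild inertia group. Let $\mathcal W_T$ be the stabilizer of $\gamma$, and $\mathcal I_T$ the inertia subgroup of $\mathcal W_T$.

Since tame inertia is procyclic, $\phi_0$ contains an extension $\zeta_0$ of $\gamma$ to $\mathcal I_T$. Let $\mathcal W_M$ be the stabilizer of $\zeta_0$ in $\mathcal W_T$, so that $M/T$ is unramified. Then
$$\phi_0=\mathrm{Ind}_{M/F}\,\zeta$$
for an extension $\zeta$ of $\zeta_0$ to $\mathcal W_M$. Every triple $(\gamma,\zeta_0,\zeta)$ of this kind induces an irreducible representation, which determines the triple up to conjugacy.

By self-duality, some $g\in\mathcal W_F$ normalizes $\mathcal W_M$ and takes $\zeta$ to $\zeta^\vee$. By irreducibility, $g^2\in\mathcal W_M$, and the coset $g\mathcal W_M$ is unique.

Suppose that $g\in\mathcal W_M$. Then $\gamma$ is a self-dual irreducible representation of a finite group of odd order, so $\gamma=1$ and $T=F$. The character $\zeta_0$ has order at most $2$, so it is $\mathcal W_F$-invariant. This gives $M=F$ and $\dim\phi_0=1$, contrary to our assumption.

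Hence $\mathcal W_M$ and $g$ generate a group $\mathcal W_{M_0}$, where $M/M_0$ is quadratic, and $\zeta$ is conjugate-self-dual for $M/M_0$. In particular $\dim\phi_0$ is even. Neither $\phi_0$ nor $\phi_0\omega$ has inertia-fixed vectors, so $\varepsilon(\phi\omega^i)=\varepsilon(\phi_0\omega^i)^s$ and
$$\mathsf w(\phi)=\mathsf w(\phi_0)^s. \tag{6.3}$$
Writing $\omega_M=\omega\circ\mathrm N_{M/F}$, and using $\psi\circ\mathrm{tr}_{M/F}$ over $M$, inductivity gives
$$\varepsilon(\phi_0\omega)/\varepsilon(\phi_0)=\varepsilon(\zeta\omega_M)/\varepsilon(\zeta). \tag{6.4}$$

**Lemma 6.2.** *In depth zero, $\mathsf w(\phi_0)=(-1)^{\mathrm{val}_F(\alpha)}$.*

*Proof.* Here $M/F$ is unramified, and $\zeta$ and $\zeta\omega_M$ are ramified tame characters. So an unramified twist of $\zeta$ does not change the right side of (6.4). As $\zeta$ is trivial on $\mathrm N_{M/M_0}(M^\times)$, we may thus assume that it is trivial on $M_0^\times$. Then $\zeta\omega_M$ is also trivial on $M_0^\times$.

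Choose $y\in M^\times$ of trace zero over $M_0$. The Fröhlich–Queyrut theorem [FQ, Theorem 3] (see also [GGP, §5]) states that $\varepsilon(\nu)=\nu(y)$ for every character $\nu$ of $M^\times/M_0^\times$. With (2.1), this gives
$$\mathsf w(\phi_0)=\omega\big((-1)^{[M_0:F]}\mathrm N_{M/F}\,y\big)=(\alpha,y^2)_{M_0}=\omega_{M/M_0}(\alpha)=(-1)^{\mathrm{val}_F(\alpha)}.\qquad∎$$

**6.4.** The root number condition is exactly what Proposition 4.3 requires.

**Proposition 6.3.** *If $\mathsf w(\phi)=(-1)^r$, then $\pi$ has an adapted element whose square is $\alpha$.*

*Proof.* If $s$ were even, then $\mathsf w(\phi)=1$ by (6.3), whereas $r$ would be odd by (2.2). So $s$ is odd, and Proposition 4.3 applies. It suffices to prove that
$$\mathsf w(\phi)=\omega_{L/L_0}(\alpha).$$
In depth zero, $L/F$ is unramified, and this follows from Lemma 6.2 and (6.3).

In positive depth we use the standard Gauss sum argument (compare [BF]). In (6.1), take $v\ne0$ transforming by $\theta$. Take $\Phi$ equal to $\theta^{-1}$ on $1+\mathfrak P^j$ and to zero elsewhere. By (T3), $\widehat\Phi$ is supported on $\beta(1+\mathfrak P)$, where $\omega\circ\mathrm{Nrd}$ is constant. Comparing (6.1) for $\pi$ and $\pi\omega$ gives $\varepsilon(\phi\omega)=\omega(\mathrm{Nrd}\,\beta)\,\varepsilon(\phi)$.

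Let $b$ be as in Proposition 4.3(2). Since $[P:L]$ is odd, Lemma 4.1(1) gives
$$\mathsf w(\phi)=\omega((-1)^n\mathrm{Nrd}\,b)=(\alpha,b^2)_{L_0}=\omega_{L/L_0}(\alpha).\qquad∎$$

## 7. The conjecture of Prasad and Takloo-Bighash

**7.1.** We first count symplectic parameters.

**Lemma 7.1.** *The self-dual irreducible representations of $\mathcal W_F$ of dimension greater than $1$ can be partitioned into finite families, on each of which the dimension, the depth and $\mathsf w$ are constant, and in each of which exactly half of the members are symplectic.*

*Proof.* Write $\phi_0=\mathrm{Ind}_{M/F}\,\zeta$ as in 6.3. Let $X$ be the finite group of tame characters $\nu$ of $M^\times$ that are trivial on $\mathrm N_{M/M_0}(M^\times)$ and have $\nu^2$ unramified. These characters are $\mathcal W_T$-invariant, since $M^\times=T^\times\mathcal O_M^\times$.

So for $\nu\in X$, the triple $(\gamma,\zeta_0\nu,\zeta\nu)$ is again of the kind considered in 6.3, with the same fields $M$ and $M_0$. It defines a self-dual irreducible representation $\phi_\nu=\mathrm{Ind}_{M/F}(\zeta\nu)$. By uniqueness of triples, the sets $\{\phi_\nu:\nu\in X\}$ form a partition. The members of one family agree on wild inertia, so they have the same dimension and depth.

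In depth zero, $\mathsf w$ is constant by Lemma 6.2. In positive depth, $\zeta$ has no vector fixed by wild inertia. By [DH, Théorème 4.6], there is then a $c\in M^\times$ such that $\varepsilon(\zeta\nu)=\nu(c)\varepsilon(\zeta)$ for all tame $\nu$. The ratio (6.4) for $\phi_\nu$ is thus $\omega_M(c)$, which does not depend on $\nu$.

There is a $\nu_1\in X$ whose restriction to $M_0^\times$ is $\omega_{M/M_0}$. If $M/M_0$ is unramified, take the unramified quadratic character. Otherwise take any tame extension of $\omega_{M/M_0}$.

We have $\phi_\nu\simeq\phi_{\nu'}$ exactly when $\zeta\nu$ and $\zeta\nu'$ are $\mathcal W_T$-conjugate. Since $\nu_1$ is $\mathcal W_T$-invariant, $\phi_\nu\mapsto\phi_{\nu\nu_1}$ is a well-defined permutation of the family. The parity of $\phi_\nu$ is the sign of the conjugate-self-dual representation $\zeta\nu$, and twisting by $\nu_1$ reverses that sign [GGP, §3]. So this permutation exchanges symplectic and orthogonal members. ∎

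**7.2.** We now prove Theorem 1.2. Under its hypothesis, both sides of the equivalence in Conjecture 1.1 imply that $\pi$ is self-dual. We may therefore restrict to self-dual representations.

Suppose first that $\dim\phi_0=1$. Then $r=1$ and $\pi=\nu\circ\mathrm{Nrd}$ with $\nu^2=1$. The parameter $\phi=\nu\otimes S_{2n}$ is symplectic. Put $\nu_K=\nu\circ\mathrm N_{K/F}$. The character $\pi$ is distinguished exactly when $\nu_K=1$.

On the other hand, $\varepsilon(\nu_K)^2=\nu_K(-1)=1$. The formula for the epsilon factor of $\nu_K\otimes S_{2n}$ [T, 4.1.6] gives $\mathsf e_K(\phi)=-\nu_K(\varpi_K)$ if $\nu_K$ is unramified, where $\varpi_K$ is a uniformizer of $K$. It gives $\mathsf e_K(\phi)=1$ otherwise. So $\mathsf e_K(\phi)=-1$ exactly when $\nu_K=1$, as required.

**7.3.** Now fix a depth, and consider the cuspidal representations of that depth other than the self-dual characters just treated. Among them, define the following sets:

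- $\Sigma$, the self-dual representations with $\mathsf w(\phi)=(-1)^r$;
- $\Sigma^{\rm sp}$, the members of $\Sigma$ with symplectic parameter;
- $\Sigma^+$, the distinguished representations.

By (2.3), we must show that $\Sigma^+=\Sigma^{\rm sp}$.

There are finitely many cuspidal inertial classes of a given depth. Each is a principal homogeneous space under a group isomorphic to $\mathbb C^\times$, and two self-dual members differ by an element of order at most $2$. So each class has at most two self-dual members, and $\Sigma$ is finite.

The hypothesis of the theorem and Proposition 6.1 give
$$\Sigma^+\subset\Sigma^{\rm sp}. \tag{7.1}$$
By (2.2) and (6.3), $\Sigma$ is stable under replacing $\phi_0$ by another member of its family. Lemma 7.1 therefore gives
$$|\Sigma^{\rm sp}|=\tfrac12|\Sigma|. \tag{7.2}$$

By Proposition 6.3, we may apply Proposition 5.3 to each $\pi\in\Sigma$. Whenever case (2) occurs, group together the two inertial classes that it describes. Their union depends only on the conjugacy class of $\theta$, so distinct unions are disjoint by (T5). Each such union has positive depth, and so contains no self-dual character. It contains at most four members of $\Sigma$ and at least two members of $\Sigma^+$.

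Every other inertial class meeting $\Sigma$ falls under case (1). It contains at most two members of $\Sigma$ and at least one member of $\Sigma^+$. Summing over these unions and classes, we get
$$|\Sigma^+|\geq\tfrac12|\Sigma|. \tag{7.3}$$
Together, (7.1), (7.2) and (7.3) give $\Sigma^+=\Sigma^{\rm sp}$. This proves Theorem 1.2. ∎

**7.4.** In characteristic zero, every distinguished cuspidal representation of $G$ has a symplectic parameter [X, Theorem 1.1(1)]. Corollary 1.3 follows from this and Theorem 1.2, as in [S3]. This is our only use of [X].
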